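# Stringy zeta functions without weak factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys attached a stringy zeta function to pairs without strictly log canonical singularities, extending Batyrev's invariants of log terminal pairs. It takes values in a localization of the Grothendieck ring of varieties, and the proof that it is well defined rests on the weak factorization theorem. We prove the same result, with the same coefficients, without weak factorization and without arc spaces. Two resolutions are placed at the two ends of one variety with a $\mathbb C^*$-action, and their comparison becomes a telescoping sum.

## Introduction

**0.1.** Let $X$ be a normal complex variety and $B=\sum b_iB_i$ a $\mathbb Q$-divisor with $0\le b_i<1$ and $K_X+B$ $\mathbb Q$-Cartier. On a log resolution of $(X,B)$, let $E_i$, $i\in T$, be the exceptional prime divisors together with the strict transforms of the $B_i$. Let $a_i$ be their log discrepancies, and put $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$. For klt pairs, Batyrev's stringy invariants [Ba1], [Ba2] are specializations of
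$$\mathcal E(X,B)=\sum_{I\subset T}[E_I^\circ]\prod_{i\in I}\frac{L-1}{L^{a_i}-1},\qquad L=[\mathbb A^1].$$
For worse singularities some $a_i$ may vanish, and the expression then has no meaning.

**0.2.** Veys [Ve] passes instead to a log minimal model $p:X^m\to X$, see (1.5). Let $F$ be its reduced exceptional divisor and $B^m$ the strict transform of $B$, and set
$$D=K_{X^m}+B^m+F-p^*(K_X+B).$$
Let $h:Y\to X^m$ be a log resolution of $(X^m,B^m+F)$, with divisors $E_i$, $i\in T$, as above. Put $\pi=p\circ h$ and write
$$K_Y=h^*(K_{X^m}+B^m+F)+\sum_{i\in T}(\nu_i-1)E_i,\qquad h^*D=\sum_{i\in T}N_iE_i .$$
The main result of [Ve], contained in its items 3.2–3.4 and 3.7.3, is the following.

**Theorem (Veys).** *Suppose that $(X,B)$ has no strictly log canonical singularities, and let $W\subset X$ be constructible.*

(i) *No $\nu_i+sN_i$ is identically zero, and*
$$\mathcal Z_W((X,B);s)=\sum_{I\subset T}[E_I^\circ\cap\pi^{-1}W]\prod_{i\in I}\frac{L-1}{L^{\nu_i+sN_i}-1}$$
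*is independent of $p$ and $h$.*

(ii) *If $(X,B)$ is klt, then $\mathcal Z_X((X,B);s)=\mathcal E(X,B)$.*

(iii) *If the log discrepancies $a_i$ of the $E_i$ with respect to $(X,B)$ are all nonzero, then $\mathcal Z_X((X,B);1)$ is given by the formula in (0.1).*

These identities hold in a localization of $K_0(\mathrm{Var}_{\mathbb C})$ with powers of $L$ adjoined, see (1.6). No completion is taken.

**0.3.** The hard part is the independence of the resolution. Classical motivic integration [DL], [Ba2] gives such statements only after completion. The theory of [CL] avoids completion, but requires cell decomposition in valued fields.

The usual route to the uncompleted statement, taken in [Ve] and also in [Wan], is to check a single smooth blowing-up and then invoke weak factorization [AKMW], [Wł2]. The proof of weak factorization starts by building a $\mathbb C^*$-cobordism with equivariant resolution. Most of its work comes afterwards: one forms quotients of the cobordism, gives them toroidal structures, and factors the resulting toroidal maps combinatorially.

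We keep the construction of the cobordism and replace everything after it, including the blowing-up computation, by the three short lemmas 2.4–2.6. The only deep theorem used is resolution of singularities.

**0.4.** Here is the idea. Two resolutions $Y'\to Y$ occur as fixed divisors of a smooth $\mathbb C^*$-variety $M$. Every fixed component $\Gamma$ has a stringy volume $\mu(\Gamma)$ and a piecewise affine age function $A_\Gamma(\theta)$ of period one. We count the points fixed by $e^{2\pi i\theta}$ twice, according to their limits at $0$ and at $\infty$. This shows that
$$\sum_\Gamma\mu(\Gamma)L^{A_\Gamma(\theta)}$$
has no jumps. The slope of $A_\Gamma$ is $1$ for $Y'$, is $-1$ for $Y$, and is $0$ for all other components. Going once around the circle therefore gives $(L-1)(\mu(Y')-\mu(Y))=0$.

**0.5.** The ingredients have the following origins.

- The variety $M$ is Włodarczyk's birational cobordism [Wł1], in the form of [AKMW, §2].
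- Lemma 2.4 is a local form of Białynicki-Birula's theorem [BB].
- The age weighted by log discrepancies appears in [Ba2].
- Crossing a root of unity by means of its fixed locus is modelled on the rigidity proof of Bott and Taubes [BT].
- The arguments with the negativity lemma in §3 are standard; compare [KM, 3.52] and [Ve, 3.7].

The closest work we know concerns elliptic genera. Waelder [Wae] derives the blowing-up formula from rigidity on toric varieties. Liu [Li] proves invariance across a master space whose normal weights are $\pm1$. In our situation these weights are arbitrary, and the roots of unity are what allows this. We have not found the argument of (2.6)–(2.7) in the literature.

**0.6.** In §1 we state what we quote. The invariance theorem is proved in §2, and Theorem 0.2 in §3. In §4 and §5 we deduce that the other invariants of [Ve] are well defined too.

As in [Ve], the existence of a log minimal model is a hypothesis; see [OX] for existence results. We do not repeat the functional equation or the surface computations of [Ve], which are carried out on a fixed resolution.

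## 1. Preliminaries

**1.1.** We work over $\mathbb C$ and follow the terminology of [KM]. We write snc for simple normal crossings. A *blowing-up* is that of an arbitrary nonzero coherent ideal. A point of $X$ is *strictly lc* if $(X,B)$ is lc on some neighbourhood of it and klt on none.

For surfaces the $\mathbb Q$-Cartier condition on $K_X+B$ may be dropped. One then uses Mumford's numerical pull-back, and the proofs are unchanged.

**1.2. Theorem (equivariant resolution).** *Let $\mathbb C^*$ act, possibly trivially, on an irreducible variety $V$, and let $Z\subsetneq V$ be closed and invariant. There is a composition $M\to V$ of blowings-up in invariant centres such that $M$ is smooth and the inverse image of $Z$ is an snc divisor. It is an isomorphism over the open set where $V$ is smooth and $Z$ is a (possibly empty) snc divisor.*

Functorial resolution and principalization [Ko, 3.35, 3.36] make $V$ smooth and turn the components of $Z$ of higher codimension into divisors. The statement for a hypersurface in a smooth variety is [BM, Theorem 3.4] or [BDMV, Theorem 1.4]. All centres are invariant by functoriality.

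**1.3.** Every proper birational morphism is dominated by a blowing-up of its target, and a composition of blowings-up is a blowing-up [St, Tags 081T, 080B].

It follows that two varieties $Y_1,Y_2$, proper and birational over $X$, have a common blowing-up. Indeed, take a blowing-up $V_1\to Y_1$ that dominates $Y_2$, and then a blowing-up $V_2\to Y_2$ that dominates $V_1$. By the universal property, $V_2\to V_1$ is the blowing-up of the inverse image ideal.

**1.4.** We use two elementary facts.

(a) [KM, 2.31(3)] Consider a smooth variety and a $\mathbb Q$-divisor with snc support and coefficients $\le1$. Suppose that the components of coefficient $1$ are pairwise disjoint. Then every other prime divisor on or over the variety has positive log discrepancy.

(b) (Negativity lemma, [KM, 3.39].) Let $g$ be a proper birational morphism of normal varieties, and let $-R$ be a $g$-nef $\mathbb Q$-Cartier divisor. If $g_*R\ge0$, then $R\ge0$, and each fibre of $g$ is either contained in $\operatorname{supp}R$ or disjoint from it.

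**1.5. Definition.** A *log minimal model* of $(X,B)$ is a proper birational morphism $p:X^m\to X$ such that $X^m$ is normal and $\mathbb Q$-factorial, $(X^m,B^m+F)$ is dlt, and $K_{X^m}+B^m+F$ is $p$-nef.

From the dlt condition we need only that this pair is lc, and that it is klt outside $F$ [KM, 2.41].

**1.6.** Let $\Lambda=\mathbb Q+\mathbb Qs$, viewed as a group of affine functions of $s$. Write its group ring as $\mathbb Z[L^\Lambda]$. We compute in
$$\mathcal A=\bigl(K_0(\mathrm{Var}_{\mathbb C})\otimes_{\mathbb Z[L]}\mathbb Z[L^\Lambda]\bigr)\bigl[(L^\alpha-1)^{-1}:0\ne\alpha\in\Lambda\bigr].$$

This loses nothing compared with [Ve]. Let $\mathcal B$ be defined like $\mathcal A$, with $\mathbb Q$ in place of $\Lambda$. The ring $\mathcal R$ of [Ve, 1.8] is by definition a subring of $\mathcal B$. The ring $\mathcal A$ arises from $\mathcal B[L^{\mathbb Qs}]$ by inverting the binomials $L^\alpha-1$ with $\alpha\notin\mathbb Q$. These have unit coefficients, so they are not zero divisors. Hence the ring of [Ve, 2.2], which is $\mathcal R[L^{-\mathbb Q_{\ge0}s}]$ localized at unit multiples of such binomials, embeds in $\mathcal A$.

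For the same reason one may substitute $s=c\in\mathbb Q$ in any identity whose denominators $L^\alpha-1$ all satisfy $\alpha(c)\neq0$. Applying the Hodge polynomial, with $L\mapsto uv$, gives the Hodge versions of our identities. Letting $u,v\to1$ for general $c$ gives the Euler characteristic versions.

## 2. Zeta functions for weighted normal crossings divisors

**2.1. Definition.** Let $Y$ be smooth and irreducible, $E=\bigcup_{i\in T}E_i$ an snc divisor, and $\Delta=\sum(1-\alpha_i)E_i$ with $\alpha_i\in\Lambda$. We call $\alpha_i$ the *weight* of $E_i$. The pair $(Y,\Delta)$ is *admissible* if there is a $c\in\mathbb Q$ with $\alpha_i(c)>0$ for all $i$. For constructible $W\subset Y$ we then put
$$\mathcal Z_W(Y,\Delta)=\sum_{I\subset T}[E_I^\circ\cap W]\prod_{i\in I}\frac{L-1}{L^{\alpha_i}-1}\in\mathcal A .$$
This is additive in $W$. It does not change if components of weight $1$ are added or omitted.

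Two such pairs $(Y_j,\Delta_j)$, proper and birational over a variety $X$, are *crepant* if
$$f_1^*\Delta_1-K_{Y'/Y_1}=f_2^*\Delta_2-K_{Y'/Y_2}$$
on one, and hence on every, common resolution $f_j:Y'\to Y_j$ over $X$.

**2.2. Theorem.** *Let $\pi_j:Y_j\to X$, $j=1,2$, be proper and birational, and let $(Y_j,\Delta_j)$ be crepant admissible pairs. For every constructible $W\subset X$,*
$$\mathcal Z_{\pi_1^{-1}W}(Y_1,\Delta_1)=\mathcal Z_{\pi_2^{-1}W}(Y_2,\Delta_2).$$

By (1.3) and (1.2) it suffices to treat the following case. The pair $(Y,\Delta)$ is admissible, and $f:Y'\to Y$ is the blowing-up of an ideal $\mathcal I$. The variety $Y'$ is smooth and $E'=f^{-1}E\cup\operatorname{supp}K_{Y'/Y}$ is snc. Put $\Delta'=f^*\Delta-K_{Y'/Y}$; then $(Y',\Delta')$ is admissible by (1.4a). For constructible $W\subset Y$ we must prove
$$\mathcal Z_{f^{-1}W}(Y',\Delta')=\mathcal Z_W(Y,\Delta).\tag{$*$}$$

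**2.3. Construction.** Let $\lambda\in\mathbb C^*$ act on $Y\times\mathbb P^1$ by $t\mapsto\lambda t$. Let $\bar M$ be the blowing-up of the subscheme $V(\mathcal I)\times\{0\}$, whose ideal is $\mathcal I+(t)$. It has two useful open subsets.

- The first is $U_\infty=Y\times(\mathbb P^1\setminus\{0\})$.
- The second, $U_0$, is the union of the charts $\operatorname{Spec}R[\mathfrak a/g][u]$ with $u=t/g$. Here $\operatorname{Spec}R\subset Y$ is open, $\mathfrak a\subset R$ is the ideal given by $\mathcal I$, and $0\ne g\in\mathfrak a$. Thus $U_0$ is a line bundle over $Y'$ with fibre coordinate $u$.

The inverse images of $E$ in $U_\infty$ and of $E'$ in $U_0$ are snc divisors. They agree on $U_0\cap U_\infty=(Y\setminus V(\mathcal I))\times\mathbb C^*$. Apply (1.2) to their union with $\bar M\setminus(U_0\cup U_\infty)$. We obtain a smooth $\mathbb C^*$-variety $M\supset U_0\cup U_\infty$, an snc divisor $G=\bigcup G_i$ with invariant components, and a proper invariant morphism $\rho:M\to Y$.

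Since $\rho$ is proper, every orbit has limits for $\lambda\to0$ and $\lambda\to\infty$. Since $M$ comes from $Y\times\mathbb P^1$ by blowing up invariant ideals, it is covered by invariant affine open sets. The zero section $Y_0\cong Y'$ of $U_0$ and the divisor $Y_\infty=Y\times\{\infty\}$ are open in the fixed locus and proper over $Y$. So they are connected components of the fixed locus. We call the other components *inner*.

For a local generator $\omega$ of the canonical sheaf of $Y$, the form $\Omega=\rho^*\omega\wedge dt/t$ is invariant. Define divisors $J$ and $\Delta_M$ on $M$, independent of $\omega$, by
$$\operatorname{div}\Omega=J-Y_0-Y_\infty,\qquad \Delta_M=\rho^*\Delta-J.$$
On $U_\infty$ we have $J=0$. On $U_0$ we have $\Omega=f^*\omega\wedge du/u$, so there $J$ is the pull-back of $K_{Y'/Y}$. Hence $J$ and $\rho^*E$ are supported on $G$, and $\Delta_M$ is the pull-back of $\Delta$ on $U_\infty$ and of $\Delta'$ on $U_0$.

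Write $\Delta_M=\sum(1-\gamma_i)G_i$. By construction, $\gamma_i(c)$ is the log discrepancy of $G_i$ with respect to
$$\bigl(Y\times\mathbb P^1,\ \Delta|_{s=c}\times\mathbb P^1+Y\times\{0,\infty\}\bigr).$$
Take $c$ as in (2.1). Since $G_i\neq Y_0,Y_\infty$, fact (1.4a) gives $\gamma_i(c)>0$. So $(M,\Delta_M)$ is admissible. For constructible $S\subset M$ put
$$\mu(S)=\mathcal Z_{S\cap\rho^{-1}W}(M,\Delta_M).$$
Then $(*)$ says that $\mu(Y_0)=\mu(Y_\infty)$.

We call a function $\varphi$ *homogeneous of degree $k$* if $\varphi(\lambda y)=\lambda^k\varphi(y)$.

**2.4. Lemma.** *Let $P$ be a point of a fixed component $\Gamma$. There are an invariant affine neighbourhood $V$ of $P$ and homogeneous functions $x_1,\dots,x_n$ on $V$, of degrees $w_1,\dots,w_n$, which are regular parameters at $P$ and have the following properties.*

(i) *Each $G_i$ that meets $V$ is defined on $V$ by one of the $x_j$.*

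(ii) *The set $\{y\in M:\lim_{\lambda\to0}\lambda y\in\Gamma\cap V\}$ is a closed subset of $V$, and the map*
$$y\mapsto\bigl(\lim_{\lambda\to0}\lambda y,\ (x_j(y))_{w_j>0}\bigr)$$
*is an isomorphism from it onto $(\Gamma\cap V)\times\prod_{w_j>0}\mathbb A^1$. The same holds with $\lambda\to\infty$ and $w_j<0$.*

*Proof.* Start with an invariant affine neighbourhood $V=\operatorname{Spec}R$, where $R=\bigoplus R_k$ is graded by degree. The ideals of $P$ and of the $G_i$ are homogeneous. So we can choose homogeneous parameters at $P$ that include local equations of the $G_i$ through $P$.

Let $\mathfrak f$ be the ideal generated by the $R_k$ with $k\ne0$; it defines the fixed locus. Let $\mathfrak n$ be generated by the $R_k$ with $k<0$. The Taylor series of an element of $R_k$ contains only monomials of degree $k$. Hence at $P$ we have
$$\mathfrak f=(x_j)_{w_j\neq0},\qquad\mathfrak n=(x_j)_{w_j<0}.$$
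Any invariant closed set not containing $P$ can be removed by inverting a homogeneous function that is nonzero at $P$. So we may assume that (i) holds, that $\mathfrak f=(x_j)_{w_j\ne0}$ on all of $V$, and that $\operatorname{Spec}R/\mathfrak f$ is integral and equal to $\Gamma\cap V$.

A point with limit in $V$ lies in $V$, because $V$ is open and invariant. So the set in (ii) is the zero set of $\mathfrak n$. The ring $R/\mathfrak n$ is graded in nonnegative degrees, with degree zero part $R/\mathfrak f$. The $x_j$ with $w_j>0$ generate its positive part as an ideal. By induction on the degree, they generate $R/\mathfrak n$ as an algebra over $R/\mathfrak f$.

The map in (ii) is therefore a closed immersion. Its target is integral of dimension $\#\{j:w_j\ge0\}$, which is also the dimension of its source at $P$. So it is an isomorphism. The case $\lambda\to\infty$ is symmetric. ∎

In such a chart, put $\beta_j=\gamma_i$ if $x_j$ defines $G_i$, and $\beta_j=1$ if $x_j$ defines no component of $G$.

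**2.5. Lemma.** *If $\Gamma$ is inner, then $\sum_j\beta_jw_j=0$.*

*Proof.* For a divisor $H$ that equals $\sum m_j\{x_j=0\}$ near $P$, put $w(H)=\sum m_jw_j$. Suppose that near $P$ it is the divisor of a homogeneous rational function $\varphi$. Then $\varphi/\prod x_j^{m_j}$ is homogeneous and is a unit at a fixed point, so it has degree zero. Thus $w(H)=\deg\varphi$.

Applying this to the pull-backs of local equations of the $E_i$ gives $w(\rho^*\Delta)=0$. Since $P\notin Y_0\cup Y_\infty$, applying it to $\Omega/(dx_1\wedge\dots\wedge dx_n)$ gives $w(J)=-\sum w_j$. Hence $\sum(1-\beta_j)w_j=w(\Delta_M)=\sum w_j$. ∎

**2.6.** Let $\theta\in\mathbb Q$ and $\zeta=e^{2\pi i\theta}$, and let $y$ lie in the fixed locus $M^\zeta$ of $\zeta$. If $\zeta$ acts on a vector space with eigenvalues $e^{2\pi i\theta_k}$, $0\le\theta_k<1$, the *age* of that space is $\sum\theta_k$. Put
$$A_y(\theta)=\operatorname{age}(T_yM)+\sum_i(\gamma_i-1)\operatorname{age}\bigl(\mathcal O(G_i)|_y\bigr)\in\Lambda .$$
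The eigenvalues of a vector bundle automorphism of finite order are locally constant. So $A_y(\theta)$ is constant on each connected component of $M^\zeta$.

In particular it takes a single value $A_\Gamma(\theta)$ on a fixed component $\Gamma$. The fibre $\mathcal O(G_i)|_y$ is the normal line of $G_i$ if $y\in G_i$, and is the trivial representation otherwise. In any chart (2.4) centred on $\Gamma$ we therefore have
$$A_\Gamma(\theta)=\sum_j\beta_j\{\theta w_j\},$$
where $\{\cdot\}$ is the fractional part. This function is piecewise affine and has period $1$. Its one-sided limits are
$$A_\Gamma(\theta-)=A_\Gamma(\theta)+\sum_{w_j>0,\ \theta w_j\in\mathbb Z}\beta_j,\qquad 
A_\Gamma(\theta+)=A_\Gamma(\theta)+\sum_{w_j<0,\ \theta w_j\in\mathbb Z}\beta_j .$$

**Lemma.** *For every $\theta\in\mathbb Q$,*
$$\sum_\Gamma\mu(\Gamma)L^{A_\Gamma(\theta-)}=\sum_\Gamma\mu(\Gamma)L^{A_\Gamma(\theta+)} .$$

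*Proof.* Cut each $\Gamma$ into finitely many locally closed pieces $S$, each contained in a chart (2.4) centred on $\Gamma$. Let $S^+$ be the set of $y\in M^\zeta$ whose limit for $\lambda\to0$ lies in $S$. The isomorphism in (2.4)(ii) is equivariant, so
$$S^+\cong S\times\prod_{j\in K}\mathbb A^1,\qquad K=\{j:w_j>0,\ \theta w_j\in\mathbb Z\}.$$

In $\mu$, a point $y$ of the chart is counted with the factor $\prod_{j:\,x_j(y)=0}\frac{L-1}{L^{\beta_j}-1}$. The map $\rho$ and the $x_j$ with $j\notin K$ take the same value at a point of $S^+$ as at its limit. For $j\in K$, the function $x_j$ vanishes on $S$ and is a free coordinate on $S^+$. Passing from $S$ to $S^+$ thus replaces its factor $\frac{L-1}{L^{\beta_j}-1}$ by
$$(L-1)+\frac{L-1}{L^{\beta_j}-1}=L^{\beta_j}\,\frac{L-1}{L^{\beta_j}-1}.$$
Consequently
$$\mu(S^+)\,L^{A_\Gamma(\theta)}=\mu(S)\,L^{A_\Gamma(\theta-)}.$$

The sets $S^+$ partition $M^\zeta$. Each lies in the connected component of $M^\zeta$ that contains $\Gamma$, since $M^\zeta$ is closed and invariant. Summing over all pieces, the left side of the lemma equals
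$$\sum_C\mu(C)L^{A_C(\theta)},$$
where $C$ runs through the connected components of $M^\zeta$ and $A_C(\theta)$ is the value of $A_y(\theta)$ on $C$. Using limits for $\lambda\to\infty$ instead, the right side equals the same sum. ∎

**2.7.** *Proof of Theorem 2.2.* Choose a chart for each $\Gamma$, and let $r>0$ be a common multiple of all the nonzero degrees $w_j$ that occur. Add the identities of Lemma 2.6 for $\theta=\frac1r,\frac2r,\dots,1$. By periodicity the result can be written as
$$\sum_\Gamma\mu(\Gamma)\sum_{k=1}^r\Bigl(L^{A_\Gamma(\frac kr-)}-L^{A_\Gamma(\frac{k-1}r+)}\Bigr)=0 .$$

On the interval $(\frac{k-1}r,\frac kr)$ the function $A_\Gamma$ is affine with slope $\sum\beta_jw_j$. For inner $\Gamma$ this slope is zero by Lemma 2.5, so all the terms of $\Gamma$ vanish.

The normal coordinates $u$ of $Y_0$ and $1/t$ of $Y_\infty$ have degrees $1$ and $-1$. Along these two divisors the $G_i$ have local equations of degree $0$. Hence $A_{Y_0}(\theta)=\theta$ and $A_{Y_\infty}(\theta)=1-\theta$ for $0<\theta<1$. The corresponding sums over $k$ telescope to $L-1$ and $1-L$. We are left with
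$$(L-1)\bigl(\mu(Y_0)-\mu(Y_\infty)\bigr)=0 .$$
Since $L-1$ is a unit of $\mathcal A$, this proves $(*)$. ∎

**2.8.** *Example.* Let $f$ be the blowing-up of the origin in $Y=\mathbb A^m$, with $m\ge2$, $\Delta=0$ and $W=\{0\}$. We can take $M=\bar M$. Its exceptional divisor has weight $m$. There is one inner fixed point, with $w=(1,-1,\dots,-1)$ and $\beta=(m,1,\dots,1)$, and its age is the constant $m$ for $0<\theta<1$. The conclusion reads $[\mathbb P^{m-1}]\frac{L-1}{L^m-1}=1$.

**2.9.** *Remark.* By (1.6), inverting $L$ and $L-1$ costs nothing for the zeta functions of [Ve]. The side remark [Ve, 2.8.1] on Calabi–Yau varieties is stated in a ring where these elements are not inverted. Theorem 2.2 gives that statement only after inverting them.

## 3. Pairs without strictly log canonical singularities

We return to the notation of (0.2). The divisor $D$ is supported on $F$, and its coefficients are the log discrepancies of the components of $F$ with respect to $(X,B)$.

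**3.1. Lemma.** *The pair $(X,B)$ has no strictly lc point if and only if every component of $F$ has negative coefficient in $D$. In that case $\nu_i-N_i>0$ for all $i\in T$.*

*Proof.* The divisor $D$ is $p$-nef and $p_*D=0$. By (1.4b), $D\le0$ and $\operatorname{supp}D$ is a union of fibres of $p$. At the points of $p(\operatorname{supp}D)$ the pair $(X,B)$ is not lc.

Over the open complement of $p(\operatorname{supp}D)$, the pairs $(X,B)$ and $(X^m,B^m+F)$ have the same log discrepancies. By (1.5), $(X,B)$ is lc there, and it fails to be klt exactly along $p(F)$. So the set of strictly lc points is
$$p(F)\setminus p(\operatorname{supp}D)=p(F\setminus\operatorname{supp}D).$$
This proves the equivalence.

Now let $\operatorname{supp}D=F$. For all $i$ we have $\nu_i\ge0$ and $N_i\le0$. If $h(E_i)\subset F$, then $N_i<0$. Otherwise $\nu_i>0$ by (1.5). ∎

We state the comparison of models with a parameter $d$, for later use. Log minimal models satisfy its hypotheses with $d=1$.

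**3.2. Lemma.** *Fix $d\in\mathbb Q\cap[0,1]$. For $j=1,2$ let $p_j:X_j\to X$ be proper and birational, with $X_j$ normal. Let $\Theta_j$ be the strict transform of $B$ plus $d$ times the reduced exceptional divisor. Suppose that $K_{X_j}+\Theta_j$ is $\mathbb Q$-Cartier and $p_j$-nef, and that all exceptional divisors over $X_j$ have log discrepancy $\ge1-d$ with respect to $(X_j,\Theta_j)$. Then on a common resolution $g_j:Y'\to X_j$ we have*
$$g_1^*(K_{X_1}+\Theta_1)=g_2^*(K_{X_2}+\Theta_2).$$

*Proof.* Define $\Theta'$ on $Y'$ by the same rule, applied to $Y'\to X$. By hypothesis the divisor
$$R_j=K_{Y'}+\Theta'-g_j^*(K_{X_j}+\Theta_j)$$
is effective and $g_j$-exceptional. The difference $R_1-R_2=g_2^*(K_{X_2}+\Theta_2)-g_1^*(K_{X_1}+\Theta_1)$ is $g_1$-nef, and $g_{1*}(R_2-R_1)\ge0$. So $R_2\ge R_1$ by (1.4b). By symmetry $R_1=R_2$. ∎

**3.3.** *Proof of Theorem 0.2.* Give $E_i$ the weight $\alpha_i=\nu_i+sN_i$. By Lemma 3.1 the resulting pair $(Y,\Delta)$ is admissible, with $c=-1$. The sum in (i) is $\mathcal Z_{\pi^{-1}W}(Y,\Delta)$, and
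$$K_Y+\Delta=(1-s)\,h^*(K_{X^m}+B^m+F)+s\,\pi^*(K_X+B).\tag{$**$}$$
By Lemma 3.2, any two choices of $(p,h)$ give crepant pairs. Theorem 2.2 now yields (i).

If $(X,B)$ is klt, no log discrepancy is negative, so $F=0$ and $D=0$ by Lemma 3.1. Then $(**)$ becomes $K_Y+\Delta=\pi^*(K_X+B)$. Thus $(Y,\Delta)$ is crepant to every log resolution of $(X,B)$ weighted by its log discrepancies, and Theorem 2.2 yields (ii).

Finally, $(**)$ shows that $\alpha_i(1)=a_i$, which gives (iii). ∎

## 4. Arbitrary divisors and arbitrary pairs

**4.1.** Let $(V,\Theta)$ be a klt pair and $H$ a $\mathbb Q$-Cartier divisor on $V$. On a log resolution of $(V,\operatorname{supp}\Theta\cup\operatorname{supp}H)$, give $E_i$ the weight $\nu_i+sN_i$. Here $\nu_i$ is the log discrepancy of $E_i$, and $N_i$ is its coefficient in the pull-back of $H$.

These weighted pairs are crepant to one another, and they are admissible with $c=0$. By Theorem 2.2 they all have the same zeta function. This is [Ve, Proposition 2.3].

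The same holds for an lc pair if all the $N_i$ with $\nu_i=0$ are nonzero and of one sign: take $c$ small and of that sign. This covers the dlt case [Ve, 2.6].

**4.2.** Let $(X,B)$ be as in (0.1), now with strictly lc points allowed, and let $0\le d<1$. The $d$-minimal and $d$-canonical models of [Ve, 1.6.1] satisfy the hypotheses of Lemma 3.2 by definition, and any model $p':(X',\Theta)\to X$ that satisfies them is klt.

Apply (4.1) with $H=K_{X'}+\Theta-p'^*(K_X+B)$. By Lemma 3.2 and Theorem 2.2 the result is the same for all such models. So the function $\mathcal Z_d((X,B);s)$ of [Ve, 4.2] is well defined. It can be computed on any $d$-minimal model, which is [Ve, 4.5].

## 5. Resolutions with nonzero log discrepancies

**5.1.** Theorem 2.2 also gives [Ve, Theorem 5.4 and 5.5], without the quasi-projectivity assumed there. Let $X$ be normal and let $B$ have coefficients $<1$, with $K_X+B$ $\mathbb Q$-Cartier. Let $\Sigma$ be the closed set where $X$ is singular or $\operatorname{supp}B$ is not snc. It has codimension at least two.

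**5.2. Corollary.** *The sum in (0.1) takes the same value on all log resolutions of $(X,B)$ that factor through the blowing-up of $\Sigma$ and have all $a_i\neq0$.*

*Proof.* On such a resolution the ideal of $\Sigma$ becomes $\mathcal O(-\sum N_iE_i)$ with $N_i\ge0$. If $N_i=0$, the image of $E_i$ meets $X\setminus\Sigma$, and so $a_i>0$ by (1.4a). The weights $a_i+sN_i$ are therefore admissible, with $c$ large.

Two such resolutions are crepant, because $K_X+B$ and the ideal of $\Sigma$ both come from $X$. Apply Theorem 2.2 and put $s=0$, which is allowed by (1.6). ∎
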